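\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\tM}{\widetilde M}
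\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}
\title{\bf The contact Legendre transformation:\\ hyperregular Lagrangians and the optimal number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We extend the Legendre theorem of Grabowska and Grabowski for the contact Tulczyjew triple of a line bundle $L\to M$ to Morse families with any prescribed number of parameters, and we answer their question on the existence of hyperregular Lagrangians. For non-trivial $L$, such a Lagrangian exists if and only if $\sT M\oplus\R$ is the direct image of a vector bundle on the double cover defined by $L$. This excludes even dimensions, and in dimension three it means that $w_1(L)w_1(M)=0$ and $w_1(L)^3=0$. We also find all values taken in dimension $n$ by the least number of parameters needed to generate a Hamiltonian dynamics from the Lagrangian side. The largest value is $n+1$, except for $n=1,2,4,8$, when it is $n-1$.
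\end{abstract}

\tableofcontents

\section{Introduction}
In the classical Tulczyjew triple
$$\sT^*\sT^*M\longleftarrow\sT\sT^*M\longrightarrow\sT^*\sT M,$$
a mechanical system is a Lagrangian submanifold of the middle space, and the Legendre transformation relates two ways of generating it \cite{Tulczyjew:1977}. Every Hamiltonian $H$ has a Lagrangian counterpart, namely the Morse family $\la p,v\ran-H(p)$ with the momenta as parameters. One then tries to eliminate as many parameters as possible \cite{Benenti:2011,Tulczyjew:1999}. Whatever the topology of $M$, there are systems for which all of them can be eliminated: it suffices to take the kinetic energy of a Riemannian metric.

Contact versions of the triple were introduced by Esen, Lainz, de Le\'on and Marrero \cite{Esen:2021} for co-oriented structures, and by Grabowska and Grabowski \cite{GG} for the phase space $\sJ^1L^*$ of an arbitrary line bundle $L\to M$. In the second version, which is the one used here, Hamiltonians $h$ and Lagrangians $\ell$ take values in $L^*$. The Legendre theorem of \cite[Section 7.1]{GG} says that $h$ and $\ell$ have the same dynamics if and only if $\ell$ is hyperregular and $h$ is its Legendre transform.

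If $L$ is non-trivial, there is no positive definite kinetic energy, and it is not clear that this theorem applies to any system at all. A hyperregular Lagrangian for the M\"obius band is constructed in \cite{GG}, and existence for general $L$ is left there as an open problem (see the end of Section 6 and the concluding remarks of that paper). The recent extension of the triple to skew algebroids by Colombo and de Le\'on \cite{Colombo:2026} is carried out in a trivialization, and it assumes hyperregularity when passing to Hamiltonians. We know of no further results on the problem.

In this paper we strengthen the Legendre theorem and determine when it applies. We show that a Lagrangian is hyperregular as soon as its dynamics is contained in the image of some smooth vector field (Theorem \ref{t:single}). For an arbitrary Hamiltonian and an arbitrary $k$, we give a necessary and sufficient condition for the dynamics to be generated by a Lagrangian Morse family with $k$ parameters (Theorem \ref{t:param}). If $L$ is non-trivial and $\pi:\tM\to M$ is its double cover, then a Hamiltonian with this property exists if and only if
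$$\sT M\oplus\R\oplus K\simeq\pi_*V$$
for some vector bundle $K\to M$ of rank $k$ and some vector bundle $V\to\tM$ (Theorem \ref{t:exist}). The case $k=0$ answers the question of \cite{GG}.

The least such $k$, denoted by $\delta(L)$, is at most $n+1$, where $n=\dim M$. We prove that this bound can be improved for all line bundles in dimension $n$ exactly when $n=1,2,4,8$, and we find all values of $\delta(L)$ in every dimension (Theorem \ref{t:sharp}). In particular, for the tautological bundle over $\RP^n$ with $n\ne1,2,4,8$, there is no Hamiltonian for which even one of the $n+1$ parameters can be saved. For $n\le3$ we compute $\delta(L)$ for all $M$ and $L$ from the cohomology ring (Theorem \ref{t:three}). In high dimensions, the homotopy type and the Stiefel--Whitney and Pontryagin classes do not suffice to decide whether $\delta(L)=0$ (Example \ref{ex:31}).

Some of our tools have well-known ancestors. The local relation between the number of parameters and the corank of a projection goes back to H\"ormander \cite{Hormander:1971}. Giroux \cite{Giroux:1990} and Latour \cite{Latour:1991} characterized the Lagrangian immersions which have a global generating family with an unrestricted number of parameters. Theorem \ref{t:param} is a statement of this kind, twisted by $L$ and with the number of parameters fixed. The link between forms and direct images (Lemma \ref{l:forms}) is an elementary twisted version of the splitting of an indefinite metric \cite[\S40]{Steenrod:1951}, and we claim no novelty for it. For trivial vector bundles it leads to odd families of non-singular symmetric matrices. These were studied in the linear case by Adams, Lax and Phillips \cite{ALP:1965}, and the corresponding involution of the Grassmannian was studied in \cite{BBKV:2018}.

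Section \ref{s:triple} recalls the triple and fixes the terminology for Morse families. Section \ref{s:legendre} contains the Legendre theorems and Section \ref{s:exist} the existence criterion. The optimal bounds are proved in Section \ref{s:sharp}, and low dimensions are treated in Section \ref{s:three}.

\section{The contact triple and Morse families}\label{s:triple}
Throughout, $M$ is a connected manifold without boundary, of dimension $n\ge1$, and $L\to M$ is a real line bundle. The trivial vector bundle of rank $s$ is denoted by $\R^s$.

\subsection{The triple in coordinates}
The material of this subsection comes from \cite{GG}. Let $L^\times$ be the principal $\R^\times$-bundle of nonzero vectors in $L$. We write
$$\sA=\sT L^\times/\R^\times,\qquad\sJ=\sJ^1L^*$$
for its Atiyah algebroid and for the contact phase space. There is a canonical non-degenerate pairing $\Pi:\sA\times_M\sJ\to L^*$. Together with a splitting of the Atiyah sequence it gives
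$$\sJ=\sA^*\otimes L^*,\qquad\sA\simeq\sT M\oplus\R.$$
A chart on $M$ and a local trivialization of $L$ induce coordinates $(x,v)$ on $\sA$, where $v=(\dot x^i,t)$, and $(x,u)$ on $\sJ$, where $u=(p_i,z)$. The pairing reads $\la u,v\ran=p_i\dot x^i+zt$. The local contact forms $\eta=\xd z-p_i\,\xd x^i$ represent one global $L^*$-valued $1$-form on $\sJ$.

\emph{Hamiltonians} and \emph{Lagrangians} are smooth maps $h:\sJ\to L^*$ and $\ell:\sA\to L^*$ over $M$. Their fibre derivatives are the \emph{Legendre maps} $\lambda_h:\sJ\to\sA$ and $\lambda_\ell:\sA\to\sJ$. A Hamiltonian or a Lagrangian is \emph{regular} if its Legendre map is a local diffeomorphism, and \emph{hyperregular} if it is a diffeomorphism.

By a \emph{form} on a vector bundle we always mean a symmetric bilinear form with values in $L^*$, or in its pull-back. For instance, the fibre Hessian $h''$ is a form on the vertical bundle $\sV\sJ=\sJ\times_M\sJ$ over $\sJ$. A non-degenerate form on $W$ identifies $W$ with $W^*\otimes L^*$.

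The contact Tulczyjew triple consists of two contactomorphisms
$$\sJ^1L^*_{\sT^*L^\times}\xleftarrow{\ \beta_0\ }\cT\xrightarrow{\ \alpha_0\ }\sJ^1L^*_{\sT L^\times}$$
onto the spaces of first jets of Hamiltonians and of Lagrangians. Here $\cT$ is the Atiyah algebroid of $\sT^*L^\times\to\sJ$. It has coordinates $(x,p,z,\dot x,\dot p,\dot z,t)$, and its anchor $\cA:\cT\to\sT\sJ$ forgets $t$. Put
$$f=\dot p+tp,\qquad e=\dot z+tz.$$
Then $(x,u,v,f,e)$ are also coordinates on $\cT$. The maps $\alpha_0$ and $\beta_0$ send such a point to the jets at $(x,v)$ and at $(x,u)$ given, respectively, by
\begin{equation}\label{e:jets}
(\ell,\pa_x\ell,\pa_v\ell)=(e,f,u),\qquad(h,\pa_xh,\pa_uh)=(\la u,v\ran-e,-f,v).
\end{equation}
The contact structure of $\cT$ is the kernel of
\begin{equation}\label{e:Theta}
\Theta=\xd e-f_i\,\xd x^i-\la u,\xd v\ran=\xd_{\sT}\eta+t\eta,
\end{equation}
where $\xd_{\sT}\eta=\xd\dot z-\dot p_i\,\xd x^i-p_i\,\xd\dot x^i$. The dynamics of $\ell$ and of $h$ are the subsets
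$$\cD_\ell=\cA\big(\alpha_0^{-1}(\sj^1\ell(\sA))\big),\qquad\cD_h=\cA\big(\beta_0^{-1}(\sj^1h(\sJ))\big)$$
of $\sT\sJ$. The second one is the image of the contact Hamiltonian vector field $X_h$, which satisfies $\eta(X_h)=-h$.

A \emph{Legendre immersion} is an immersion $\iota:\Sigma\to\cT$ with $\dim\Sigma=2n+1$ and $\iota^*\Theta=0$. Let $\lambda:\Sigma\to\sJ$ be its projection. We have $-\Theta=\xd(\la u,v\ran-e)+f_i\,\xd x^i-\la\xd u,v\ran$. Hence, if $\lambda$ is a local diffeomorphism, then for every Hamiltonian $h$
\begin{equation}\label{e:graph}
(\la u,v\ran-e)\circ\iota=h\circ\lambda\quad\Longrightarrow\quad\beta_0\circ\iota=\sj^1h\circ\lambda.
\end{equation}

\subsection{Lagrangian Morse families}
Let $\rho:Y\to\sA$ be a submersion with $\dim Y=\dim\sA+k$, and let $F:Y\to L^*$ be a smooth map over $M$. Locally $F$ is a function of $(x,v,y)$, where $y\in\R^k$ is a coordinate along the fibres of $\rho$. We call $F$ a \emph{Morse family with $k$ parameters} if $0$ is a regular value of $\pa_yF$. As usual \cite{Benenti:2011}, the critical set $\Sigma_F=\{\pa_yF=0\}$ is then a manifold, and the equations
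$$(e,f,u)=(F,\pa_xF,\pa_vF)$$
define a Legendre immersion $\iota_F:\Sigma_F\to\cT$. Its projection to $\sJ$ is denoted by $\lambda_F$. A single Lagrangian is the case $Y=\sA$.

\begin{definition}
A Morse family $F$ \emph{generates} $\cD\subset\sT\sJ$ if $\cA\circ\iota_F$ is a bijection of $\Sigma_F$ onto $\cD$. The \emph{defect} $\delta(L)$ is the least $k$ such that, for some Hamiltonian $h$, the dynamics $\cD_h$ is generated by a Morse family with $k$ parameters.
\end{definition}

For every $h$, the family $\Pi(v,u)-h(u)$ on $\sA\times_M\sJ$ generates $\cD_h$, so $\delta(L)\le n+1$. We do not require $\rho$ to be surjective or locally trivial. This only strengthens our lower bounds, and Theorem \ref{t:exist} will show that $\delta(L)$ is always attained by a quadratic family on a vector bundle over $\sA$.

\section{The contact Legendre transformation}\label{s:legendre}
\subsection{Explicit dynamics}
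In the symplectic triple the dynamics is the Lagrangian submanifold itself. In the contact triple it is only the image of a Legendre submanifold under the anchor. We first show that for explicit dynamics the forgotten coordinate can be recovered.

\begin{proposition}\label{p:rigid}
Let $X$ be a smooth vector field on $\sJ$ and put $h=-\eta(X)$. If $\iota:\Sigma\to\cT$ is a Legendre immersion with $\cA(\iota(\Sigma))\subset X(\sJ)$, then its projection $\lambda:\Sigma\to\sJ$ is a local diffeomorphism and $\beta_0\circ\iota=\sj^1h\circ\lambda$.
\end{proposition}
\begin{proof}
The statement is local, so we write $\iota=(X\circ\lambda,t)$ with a function $t$ on $\Sigma$. Since $\iota$ is an immersion, $\xd t$ is injective on $\ker\sT\lambda$. In particular, $\lambda$ has rank at least $2n$. If $\lambda^*\eta$ vanished on a non-empty open set, so would $\lambda^*\xd\eta$. The image of $\sT\lambda$ would there be isotropic in the contact hyperplane, and so of dimension at most $n<2n$. Hence $\lambda^*\eta\ne0$ on a dense open set $\Sigma_0$.

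The pull-back of $\xd_{\sT}\eta$ by $X$ is the Lie derivative $\mathcal L_X\eta$, so (\ref{e:Theta}) gives
\begin{equation}\label{e:lie}
\lambda^*(\mathcal L_X\eta)+t\,\lambda^*\eta=0.
\end{equation}
Applying $\xd$ and contracting with $\xi\in\ker\sT\lambda$, we get $\xd t(\xi)\,\lambda^*\eta=0$. Thus $\sT\lambda$ is invertible on $\Sigma_0$. At the points of $\Sigma_0$ we can therefore evaluate (\ref{e:lie}) on the vector mapped to $\pa_z$, which yields
$$t=-(\mathcal L_X\eta)(\pa_z)\circ\lambda.$$
By continuity this holds on all of $\Sigma$. So $\xd t$ vanishes on $\ker\sT\lambda$, and $\lambda$ is a local diffeomorphism everywhere. Finally, $\la u,v\ran-e=p_i\dot x^i-\dot z$ pulls back to $h\circ\lambda$, and we conclude by (\ref{e:graph}).
\end{proof}

In the Legendre theorem of \cite{GG} one assumes that $\cD_\ell$ equals a Hamiltonian dynamics. An inclusion in the image of an arbitrary vector field is enough.

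\begin{theorem}\label{t:single}
A Lagrangian $\ell$ is hyperregular if and only if $\cD_\ell\subset X(\sJ)$ for some smooth vector field $X$ on $\sJ$. In this case $X=X_h$ and $\cD_\ell=\cD_h$, where
\begin{equation}\label{e:leg}
h(u)=\Pi\big(\lambda_\ell^{-1}(u),u\big)-\ell\big(\lambda_\ell^{-1}(u)\big),\qquad\lambda_h=\lambda_\ell^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
Suppose that $\cD_\ell\subset X(\sJ)$ and put $h=-\eta(X)$. By Proposition \ref{p:rigid} and (\ref{e:jets}), the map $\lambda_\ell$ is a local diffeomorphism, $\lambda_h\circ\lambda_\ell$ is the identity, and $h(\lambda_\ell(v))=\Pi(v,\lambda_\ell(v))-\ell(v)$. The image of $\lambda_\ell$ is open. It is also closed, being the fixed point set of $\lambda_\ell\circ\lambda_h$. As $\sJ$ is connected, $\lambda_\ell$ is a diffeomorphism and (\ref{e:leg}) holds. Proposition \ref{p:rigid} now gives $\cD_\ell=\cD_h$, so $X=X_h$.

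Conversely, if $\ell$ is hyperregular and $h$ is defined by (\ref{e:leg}), then $\cD_\ell=\cD_h$ by (\ref{e:graph}).
\end{proof}

\subsection{The Legendre transformation with parameters}
The next theorem applies to every Hamiltonian, however singular.

\begin{theorem}\label{t:param}
Let $h$ be a Hamiltonian and $k\ge0$. The dynamics $\cD_h$ is generated by a Morse family with $k$ parameters if and only if there is a vector bundle $K\to\sJ$ of rank $k$ such that $h''$ extends to a non-degenerate form on $\sV\sJ\oplus K$.
\end{theorem}
\begin{proof}
Let $F$ generate $\cD_h$. Then $\lambda_F$ is bijective, so by Proposition \ref{p:rigid} it is a diffeomorphism, and $\rho=\lambda_h\circ\lambda_F$ on $\Sigma_F$. Denote by $\sV Y$ the vertical bundle of $Y\to M$, restricted to $\Sigma_F\simeq\sJ$.

Take $\sigma\in\Sigma_F$ over $x\in M$ and put $u=\lambda_F(\sigma)$. The $L^*_x$-valued function $F-\Pi(\rho(\cdot),u)$ on the fibre $Y_x$ has a critical point at $\sigma$. Its Hessians at these points define a form $H$ on $\sV Y$. In coordinates, $H$ is the matrix of second derivatives of $F$ in $(v,y)$. Differentiating the equations $\pa_vF=u$ and $\pa_yF=0$, we see that
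$$H(\delta v,\delta y)=(\delta u,0)$$
holds exactly when $(\delta v,\delta y)$ is tangent to $\Sigma_F$ and is mapped to $\delta u$ by $\sT\lambda_F$. Hence $H$ is non-degenerate. Moreover, in this situation $\delta v=h''\delta u$, because $\rho=\lambda_h\circ\lambda_F$. Thus the inverse form $H^{-1}$ on $(\sV Y)^*\otimes L^*$ restricts to $h''$ on the vectors $(\delta u,0)$. These vectors form the subbundle $\sV\sJ$, embedded by the transpose of $\sT\rho$. Any complement of it can serve as $K$.

Conversely, let $Q$ be a non-degenerate extension of $h''$. Write its blocks as
$$Q=\begin{pmatrix}h''&B\\B^{\top}&C\end{pmatrix},\qquad B_u:K_u\to\sJ_x^*\otimes L_x^*=\sA_x.$$
On the total space of $K$, with points $(u,y)$, define
$$\rho(u,y)=\lambda_h(u)+B_uy,\qquad F(u,y)=\Pi(\rho(u,y),u)-h(u)+\tfrac12C_u(y,y).$$
Along $y=0$, the map $\sT\rho$ sends a vector $w=(\delta u,\delta y)$ vertical over $M$ to $h''\delta u+B\delta y$, that is, to the restriction of $Q(w,\cdot)$ to $\sV\sJ$. So $\rho$ is a submersion near the zero section, and there $\ker\sT\rho$ restricts on the zero section to the $Q$-orthogonal bundle $(\sV\sJ)^\perp$. In local trivializations, with $\rho=(x,v)$,
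\begin{equation}\label{e:dF}
\xd F=\la u,\xd v\ran-\pa_{x^i}h\,\xd x^i+Q\big((0,y),(\xd u,\xd y)\big)+O(|y|^2).
\end{equation}
The first two terms vanish on $\ker\sT\rho$. Hence the zero section is critical, and the derivative of $\xd F|_{\ker\sT\rho}$ in the direction of $y$ is the pairing of $K$ with $(\sV\sJ)^\perp$ given by $Q$. This pairing is non-degenerate, since $K$ is a complement of $\sV\sJ$.

It follows that on a small neighbourhood $Y$ of the zero section, $F$ is a Morse family whose critical set is exactly the zero section. On this set $v=\pa_uh$ and $F=\la u,v\ran-h$, while (\ref{e:dF}) gives $\pa_vF=u$ and $\pa_xF=-\pa_xh$. By (\ref{e:jets}), $F$ generates $\cD_h$.
\end{proof}

\begin{remark}\label{r:local}
Near a point of $\sJ$, an extension as above exists if and only if $k$ is at least the corank of $h''$ at this point. This is the classical local count \cite{Hormander:1971}. Symmetric matrices of corank $c$ have codimension $c(c+1)/2$, so for a generic quadratic Hamiltonian fewer than $\sqrt{2n}$ parameters suffice locally, whatever $L$ is. The much larger lower bounds of Section \ref{s:sharp} are therefore of a global nature.
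\end{remark}

\section{Existence of hyperregular Lagrangians}\label{s:exist}
If $L$ is trivial, any metric on $\sA$ defines a hyperregular Lagrangian, and $\delta(L)=0$. From now on, \emph{$L$ is non-trivial}.

\subsection{Direct images}
Fix a metric on $L$. The unit vectors form a connected double cover $\pi:\tM\to M$, with the involution $\tilde x\mapsto-\tilde x$. The \emph{direct image} of a vector bundle $V\to\tM$ is the vector bundle over $M$ with fibres
$$(\pi_*V)_{\pi(\tilde x)}=V_{\tilde x}\oplus V_{-\tilde x}.$$
For a vector bundle $U\to M$, the diagonal and the antidiagonal give a splitting
\begin{equation}\label{e:push}
\pi_*\pi^*U\simeq U\oplus(U\otimes L).
\end{equation}

\begin{lemma}\label{l:forms}
A vector bundle $W\to M$ carries a non-degenerate form if and only if $W\simeq\pi_*V$ for some $V$. Every such form has split signature.
\end{lemma}
\begin{proof}
Pairing the values with $\tilde x\in L$, we regard a form as a family of real symmetric forms $Q_{\tilde x}$ on $W_{\pi(\tilde x)}$ with $Q_{-\tilde x}=-Q_{\tilde x}$. Suppose they are non-degenerate. Choose a metric on $W$, and let $V_{\tilde x}$ be the sum of the eigenspaces of $Q_{\tilde x}$ with positive eigenvalues. These spaces form a smooth bundle, of constant rank because $\tM$ is connected. The sum of the remaining eigenspaces is $V_{-\tilde x}$. Thus $W=\pi_*V$ and the signature is split.

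Conversely, given a metric on $V$, put $Q_{\tilde x}(w,w)=|w_+|^2-|w_-|^2$ for $w=(w_+,w_-)\in V_{\tilde x}\oplus V_{-\tilde x}$.
\end{proof}

Cohomology will have coefficients in $\Z_2$ unless indicated otherwise. We put $a=w_1(L)$ and $w_i=w_i(M)$. Recall the exact Gysin sequence
\begin{equation}\label{e:gysin}
H^j(M)\xrightarrow{\pi^*}H^j(\tM)\xrightarrow{\tr}H^j(M)\xrightarrow{\,a\,}H^{j+1}(M)\xrightarrow{\pi^*}H^{j+1}(\tM),
\end{equation}
in which the transfer satisfies $\tr(\pi^*y\cdot c)=y\tr c$. For compact $M$ the transfer is an isomorphism in degree $n$. We triangulate $M$, lift the triangulation to $\tM$, and extend $\pi_*$ additively to virtual bundles. The following fact is standard.

\begin{lemma}\label{l:transfer}
If a virtual bundle $\xi$ on $\tM$ is zero on the $(j-1)$-skeleton, $j\ge1$, then
$$w(\pi_*\xi)=1+\tr w_j(\xi)+\text{terms of degree greater than }j.$$
\end{lemma}
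\begin{proof}
A trivialization of $\xi$ on the $(j-1)$-skeleton attaches to every $j$-simplex $\sigma$ a class $\xi_\sigma\in\widetilde{KO}(S^j)$, and the cochain $\sigma\mapsto w_j(\xi_\sigma)[S^j]$ represents $w_j(\xi)$. It also induces a trivialization of $\pi_*\xi$ on the $(j-1)$-skeleton of $M$. For the latter, the class attached to a simplex is the sum of the classes attached to its two lifts. Since $w_j$ is additive on $\widetilde{KO}(S^j)$, the resulting cochain is the transfer of the first one.
\end{proof}

\subsection{The existence criterion}
\begin{theorem}\label{t:exist}
For every $k\ge0$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] The dynamics of some Hamiltonian is generated by a Morse family with $k$ parameters.
\item[(b)] For some vector bundle $K\to M$ of rank $k$, there is a non-degenerate form $Q$ on $\sA\oplus K$.
\item[(c)] There are vector bundles $K\to M$ of rank $k$ and $V\to\tM$ such that
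\begin{equation}\label{e:crit}
\sT M\oplus\R\oplus K\simeq\pi_*V.
\end{equation}
\end{itemize}
If they hold, the Hamiltonian and the family in (a) can be chosen quadratic.
\end{theorem}
\begin{proof}
Assume (a). Restricting the form of Theorem \ref{t:param} to the zero section of $\sJ$, we obtain a non-degenerate form on a bundle $\sJ\oplus K'$ over $M$, with $K'$ of rank $k$. It identifies this bundle with $\sA\oplus K$, where $K=(K')^*\otimes L^*$. This proves (b).

Assume (b). Let $\rho:\sA\oplus K\to\sA$ be the projection and put $F(w)=\frac12Q(w,w)$. The derivative of $F$ along the fibres of $\rho$ is $w\mapsto Q(w,\cdot)|_K$, which is a surjective morphism of vector bundles. So $F$ is a Morse family with $\Sigma_F=K^\perp$. The map $\lambda_F(w)=Q(w,\cdot)|_{\sA}$ is a vector bundle isomorphism of $K^\perp$ onto $\sJ$. For $w\in K^\perp$ we have $\Pi(\rho(w),\lambda_F(w))-F(w)=F(w)$. By (\ref{e:graph}), $F$ generates the dynamics of the quadratic Hamiltonian $F\circ\lambda_F^{-1}$.

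The equivalence of (b) and (c) is Lemma \ref{l:forms}.
\end{proof}

The rank of $\pi_*V$ is even, and in (\ref{e:crit}) we may add $\R\oplus L$ to $K$ and $\R$ to $V$. Consequently,
\begin{equation}\label{e:parity}
\delta(L)\equiv n+1\pmod 2,
\end{equation}
and the conditions of the theorem hold exactly for $k=\delta(L),\delta(L)+2,\dots$

\begin{corollary}\label{c:exist}
The following are equivalent: there is a regular Lagrangian; there is a regular Hamiltonian; there are a hyperregular Lagrangian and a hyperregular Hamiltonian with the same dynamics; $\delta(L)=0$; $\sT M\oplus\R\simeq\pi_*V$ for some $V$. If this is the case, then $n$ is odd and
$$a\Big(w_1+\frac{n+1}2\,a\Big)=0.$$
\end{corollary}
\begin{proof}
The fibre Hessian of a regular Lagrangian or Hamiltonian along the zero section is a non-degenerate form on $\sA$ or on $\sJ$. In either case it identifies $\sA$ with $\sJ$ and gives (b) with $k=0$. Conversely, such a form $Q$ on $\sA$ defines the hyperregular Lagrangian $\frac12Q(v,v)$, to which Theorem \ref{t:single} applies. The equivalences now follow from Theorem \ref{t:exist}.

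If $V$ has rank $s$, then $2s=n+1$. Lemma \ref{l:transfer} for $V-\R^s$ and (\ref{e:push}) give $w_1=sa+\tr w_1(V)$, and $a$ annihilates the image of the transfer.
\end{proof}

\begin{example}
Let $M$ be stably parallelizable and of odd dimension $2s-1$, so that $\sA\simeq M\times\C^s$. Suppose that $L$ is pulled back from the M\"obius band by a map $\theta:M\to\R/\pi\Z$. Then
$$\ell(x,\zeta)=\tfrac12\operatorname{Re}\big(e^{-i\theta(x)}(\zeta_1^2+\dots+\zeta_s^2)\big)$$
changes sign when $\theta$ is replaced by $\theta+\pi$, and it defines a hyperregular Lagrangian. For $M=S^1$ and $\zeta=\dot x+it$ this is the example of \cite{GG}.

For the lens space $M=S^{2s-1}/\Z_4$, where the generator acts as multiplication by $i$, we have $\sA\simeq(S^{2s-1}\times\C^s)/\Z_4$. The generator changes the sign of $\operatorname{Re}(\zeta_1^2+\dots+\zeta_s^2)$, so this function is a hyperregular Lagrangian for the non-trivial line bundle over $M$.
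\end{example}

One might hope to replace the criterion by conditions on the usual characteristic classes. The next example shows that this is impossible in general. We denote by $\gamma$ the tautological line bundle over $\RP^m$, as well as its pull-backs. Recall that $\sT\RP^m\oplus\R\simeq\gamma^{\oplus(m+1)}$.

\begin{example}\label{ex:31}
Let $M_1$ and $M_2$ be the total spaces of $\gamma^{\oplus4}\oplus\R^{16}$ and $\gamma^{\oplus20}$ over $\RP^{11}$, with $L=\gamma$. They are homotopy equivalent manifolds of dimension $31$, and
$$\sT M_1\oplus\R\simeq\gamma^{\oplus16}\oplus\R^{16}=\pi_*\R^{16},\qquad\sT M_2\oplus\R\simeq\gamma^{\oplus32}.$$
The class $c_1(\gamma\otimes\C)$ has order two, and $(1+y)^{16}=1+y^{16}$ whenever $2y=0$. So all Stiefel--Whitney and Pontryagin classes of both manifolds vanish in positive degrees.

By Corollary \ref{c:exist}, there is a hyperregular Lagrangian for $M_1$. The double cover of $M_2$ is homotopy equivalent to $S^{11}$, and $\widetilde{KO}(S^{11})=0$. A hyperregular Lagrangian for $M_2$ would therefore give $32\gamma=16+16\gamma$ in $KO(\RP^{11})$. This is false, since $\gamma-1$ has order $64$ \cite[Theorem 7.4]{Adams:1962}.
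\end{example}

\section{The optimal number of parameters}\label{s:sharp}
We shall use a theorem of Bott and Milnor \cite[Theorem 1]{Milnor:1958}: a real vector bundle over $S^m$ with $w_m\ne0$ exists only for $m=1,2,4,8$.

\begin{theorem}\label{t:sharp}
The defects of non-trivial line bundles over $n$-manifolds are exactly the integers $k\equiv n+1\pmod2$ with
$$0\le k\le\begin{cases}n-1&\text{if }n=1,2,4,8,\\n+1&\text{otherwise.}\end{cases}$$
More precisely:
\begin{itemize}
\item[(a)] If $M$ is non-compact, or if $n\in\{1,2,4,8\}$, then $\delta(L)\le n-1$.
\item[(b)] For the bundle $\gamma$ over $\RP^m\times(S^1)^r$, where $m\ge1$ and $0\le r\le m+1$, we have $\delta(\gamma)=m+1-r$. The only exceptions are $r=0$ and $m\in\{1,2,4,8\}$, when $\delta(\gamma)=m-1$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Put $U=\sT M\otimes L$. By (\ref{e:push}), $\pi_*\pi^*U\simeq U\oplus\sT M$. If $M$ is non-compact, it has the homotopy type of a complex of dimension less than $n$. Then $U\simeq\R\oplus K$, and (\ref{e:crit}) holds with $K$ of rank $n-1$.

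Let now $M$ be compact and $n\in\{1,2,4,8\}$. Identify $\R^n$ with the real numbers, the complex numbers, the quaternions or the octonions. A generic section $s$ of $U$ has finitely many zeros, and we enclose them in the interior of an embedded closed disc $D$. Trivialize $U$ over $D$. For $x\in\pa D$, let $g(x)\in GL(n,\R)$ be the left multiplication by $s(x)\ne0$. Cut $U$ along $\pa D$ and glue it back by $g$, obtaining a bundle $U_g$. The constant section $1$ inside $D$ matches the section $s$ outside $D$. Hence $U_g\simeq\R\oplus K$ with $K$ of rank $n-1$.

Let $V$ be obtained from $\pi^*U$ by the same regluing, performed along only one of the two discs lying over $D$. Over $D$ the two sheets identify $\pi_*\pi^*U$ with $U\oplus U$, and $\pi_*V$ is the result of regluing $\pi_*\pi^*U$ by $g\oplus1$. Rotations through angles from $0$ to $\pi/4$ move the two summands of $U\oplus U$ to the diagonal and the antidiagonal. Conjugating by them, we obtain a homotopy from $g\oplus1$ to the map which acts by $g$ on the first summand of (\ref{e:push}) and trivially on the second. Homotopic gluing maps give isomorphic bundles, so
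$$\pi_*V\simeq U_g\oplus(U\otimes L)\simeq\R\oplus K\oplus\sT M.$$
Theorem \ref{t:exist} gives $\delta(L)\le n-1$.

(b) Here $\sT M\oplus\R\simeq\gamma^{\oplus(m+1)}\oplus\R^r$. Taking $K=\R^{m+1-r}$ and $V=\R^{m+1}$, we get $\delta(\gamma)\le m+1-r$.

Suppose that the inequality is strict. By (\ref{e:parity}) and the remark following it, (\ref{e:crit}) holds with $K$ of rank $m-1-r$ and $V$ of rank $m$. Consider any such $K$ and $V$, and restrict them to $\RP^m\times\{\mathrm{pt}\}$ and to its double cover $S^m$. The virtual bundle $V-\R^m$ is zero on the $(m-1)$-skeleton of $S^m$, since this skeleton misses a point. With $\varepsilon=w_m(V)[S^m]$, Lemma \ref{l:transfer} gives
$$w(\pi_*V)=(1+a)^m(1+\varepsilon a^m).$$
Dividing by $w(\sT M)=(1+a)^{m+1}$, we find
$$w(K)=1+a+\dots+a^{m-1}+(1+\varepsilon)a^m.$$
Thus $w_{m-1}(K)\ne0$, which forces $r=0$. As $K$ has rank $m-1$, we must also have $\varepsilon=1$. By the Bott--Milnor theorem, $m\in\{1,2,4,8\}$.

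In these exceptional cases $\delta(\gamma)\le m-1$ by (a). If we had $\delta(\gamma)\le m-3$, then adding copies of $\R\oplus L$ would produce a solution $K$ of rank $m-1$ with a trivial summand. This contradicts $w_{m-1}(K)\ne0$.

It remains to prove the first statement. The restrictions on $k$ follow from $\delta(L)\le n+1$, from (\ref{e:parity}) and from (a). The pair $(n,k)=(1,0)$ is realized by $\RP^1$. Every other admissible pair is realized by (b), with $m=(n+k-1)/2$ and $r=(n+1-k)/2$.
\end{proof}

\begin{corollary}
The bundle $\gamma$ over $\RP^n$ admits a regular Lagrangian only for $n=1$. If $n\ne1,2,4,8$, then for every Hamiltonian $h$ on $\sJ^1\gamma^*$ the family $\Pi(v,u)-h(u)$ has the least possible number of parameters among the Morse families generating $\cD_h$.
\end{corollary}

\section{Configuration manifolds of low dimension}\label{s:three}
By Theorem \ref{t:sharp}, a non-trivial line bundle has defect $0$ if $n=1$, and defect $1$ if $n=2$. In dimension three the possible values are $0$, $2$ and $4$. To distinguish them, we need some standard obstruction theory \cite{Milnor:1974,Steenrod:1951}.

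\begin{lemma}\label{l:three}
Let $N$ be a connected $3$-manifold.
\begin{itemize}
\item[(a)] A virtual bundle on $N$ is determined by its rank and its first two Stiefel--Whitney classes, and these can be prescribed arbitrarily. Every virtual bundle of rank $3$ is represented by a vector bundle. Stably isomorphic vector bundles of the same rank, at least $4$, are isomorphic.
\item[(b)] Classes $b\in H^1(N)$ and $c\in H^2(N)$ are the Stiefel--Whitney classes of a vector bundle of rank $2$ if and only if $(b+w_1(N))\,c=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\pi_3(BO)=0$, the map $BO\to K(\Z_2,1)\times K(\Z_2,2)$ given by the first two classes is $4$-connected. The map $BO(s)\to BO$ is $s$-connected. This proves (a).

Bundles of rank $2$ with first class $b$ realize all twisted Euler classes in $H^2(N;\Z_b)$, where $\Z_b$ denotes the integers twisted by $b$. The Euler class reduces mod $2$ to the second Stiefel--Whitney class. So the condition in (b) is the vanishing of the Bockstein of $c$ in $H^3(N;\Z_b)$. For non-compact $N$ all groups in degree three vanish, and there is nothing to prove. Let $N$ be compact. If $b=w_1(N)$, the group is $\Z$, and the Bockstein vanishes because it is a torsion class. Otherwise the group is $\Z_2$, and it is detected by reduction mod $2$. The reduction of the Bockstein is $\Sq^1c+bc$, which equals $(w_1(N)+b)c$ by Wu's formula.
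\end{proof}

\begin{theorem}\label{t:three}
Let $L$ be a non-trivial line bundle over a connected $3$-manifold $M$.
\begin{itemize}
\item[(a)] A hyperregular Lagrangian exists if and only if $aw_1=0$ and $a^3=0$.
\item[(b)] We have $\delta(L)=4$ if and only if $M$ is orientable, $a^3\ne0$, and multiplication by $a$ is injective on $H^1(M)$.
\end{itemize}
In all other cases $\delta(L)=2$.
\end{theorem}
\begin{proof}
We write $\Lambda_b$ for the line bundle with first class $b$. Recall that $H^3(M)=H^3(\tM)=0$ for non-compact $M$, and that $w_2=w_1^2$ for compact $M$.

(a) Let $V\to\tM$ have rank $2$ and classes $b$, $c$. Put $P_b=\pi_*\Lambda_b$. This is a bundle of rank $2$, and $w_1(P_b)=a+\tr b$ by Lemma \ref{l:transfer}. We have $V=\Lambda_b+1+\xi$, where $\xi$ has rank $0$, $w_1(\xi)=0$ and $w_2(\xi)=c$. So Lemma \ref{l:transfer} gives
$$w(\pi_*V)=w(P_b)(1+a)(1+\tr c+\cdots).$$
Since $a\tr b=0$, the first two classes of $\pi_*V$ are $\tr b$ and $w_2(P_b)+a^2+\tr c$. By Corollary \ref{c:exist} and Lemma \ref{l:three}, a hyperregular Lagrangian exists if and only if the system
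\begin{equation}\label{e:system}
\tr b=w_1,\qquad\tr c=w_2+a^2+w_2(P_b),\qquad(b+\pi^*w_1)\,c=0
\end{equation}
has a solution $(b,c)\in H^1(\tM)\times H^2(\tM)$.

By (\ref{e:gysin}), the first equation is solvable if and only if $aw_1=0$. Assume this, and let $b$ be any solution. Then $aw_2=0$. Lemma \ref{l:three}(b), applied to $P_b$, gives $aw_2(P_b)=0$. The product of $a$ with the right-hand side of the second equation is thus $a^3$. By (\ref{e:gysin}), this equation is solvable if and only if $a^3=0$.

The third equation imposes no further restriction. It is void for non-compact $M$. If $w_1=0$, we satisfy it by choosing $b=0$. If $M$ is compact and $w_1\ne0$, replace $c$ by $c+\pi^*y$ with $y\in H^2(M)$. This does not change $\tr c$, and it changes $\tr((b+\pi^*w_1)c)$ by $y\tr b=yw_1$. By Poincar\'e duality, a suitable $y$ makes this class zero, and the transfer is injective in degree three.

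(b) For non-compact $M$ we have $\delta(L)\le2$ and $a^3=0$, so let $M$ be compact. By Lemma \ref{l:three}(a), the classes of bundles of rank $3$ on $\tM$ are exactly the classes $\pi^*\sT M+\xi$ with $\xi$ of rank $0$. By Theorem \ref{t:exist} and (\ref{e:push}), $\delta(L)\le2$ if and only if, for some such $\xi$, the class
$$\kappa=\sT M\otimes L-1+\pi_*\xi$$
is represented by a bundle of rank $2$. We have $w_1(\kappa)=w_1+a+\tr w_1(\xi)$. By Lemma \ref{l:three}, the condition is therefore the vanishing of
$$\omega(\xi)=\big(a+\tr w_1(\xi)\big)\,w_2(\kappa)\in H^3(M).$$

Suppose first that $ad=0$ for some nonzero $d\in H^1(M)$. Choose $\xi$ with $\tr w_1(\xi)=d$. If $d=a$, then $\omega(\xi)=0$. Otherwise $\pi^*d\ne0$ by (\ref{e:gysin}). Adding to $\xi$ a class of rank $0$ with first two classes $0$ and $c$ changes $\omega(\xi)$ by
$$(a+d)\tr c=\tr(\pi^*d\cdot c).$$
By Poincar\'e duality on $\tM$, this is nonzero for a suitable $c$. So $\omega$ takes the value $0$, and $\delta(L)\le2$.

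Suppose now that multiplication by $a$ is injective on $H^1(M)$. Then $\tr w_1(\xi)=0$ for every $\xi$. Hence $\xi=\pi^*(\Lambda_y-1)+\xi'$, where $y\in H^1(M)$ is arbitrary and $w_1(\xi')=0$. By (\ref{e:push}),
$$w\big(\pi_*\pi^*(\Lambda_y-1)\big)=\frac{(1+y)(1+y+a)}{1+a}=1+(y^2+ay)+\cdots.$$
Since $w_2(\sT M\otimes L)=w_1^2+a^2$, we obtain
$$w_2(\kappa)=w_1^2+a^2+y^2+ay+\tr w_2(\xi').$$
Wu's formula gives $ay^2+a^2y=\Sq^1(ay)=w_1ay$, so
$$\omega(\xi)=a^3+aw_1(w_1+y).$$
If $w_1\ne0$, then $aw_1\ne0$ by injectivity, and a suitable $y$ gives $\omega(\xi)=0$. If $w_1=0$, then $\omega(\xi)=a^3$ for all $\xi$. This proves (b).
\end{proof}

\begin{example}
A lens space $L(2m,q)$ has one non-trivial line bundle, and $a^3\ne0$ exactly when $m$ is odd. The defect is thus $0$ for even $m$ and $4$ for odd $m$. The second case includes the configuration space $SO(3)=L(2,1)$ of a rigid body. On $\RP^2\times S^1$, multiplication by $w_1$ is injective on $H^1$, so all three non-trivial line bundles have defect $2$.
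\end{example}

\section{Concluding remarks}
We have extended the contact Legendre theorem to arbitrary Hamiltonians and to Morse families with a prescribed number of parameters, and we have characterized the line bundles for which the hyperregular case occurs. The resulting picture differs from the symplectic one. For a non-trivial line bundle the Hessian of a regular Lagrangian has split signature, and there may be no regular Lagrangian at all. The quadratic families of Theorem \ref{t:exist} then provide a substitute for kinetic energy with the least possible number of parameters.

The existence criterion holds in all dimensions. We have turned it into an explicit answer for all manifolds of even dimension and of dimension one or three. For odd $n\ge5$ it remains a condition on vector bundles, and we do not give a complete list of computable obstructions. Example \ref{ex:31} shows that in high dimensions such a list must contain invariants finer than the Stiefel--Whitney and Pontryagin classes.

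\begin{thebibliography}{99}

\bibitem{Adams:1962} J.~F.~Adams, \emph{Vector fields on spheres}, Ann. of Math. \textbf{75} (1962), 603--632.

\bibitem{ALP:1965} J.~F.~Adams, P.~D.~Lax, R.~S.~Phillips, \emph{On matrices whose real linear combinations are nonsingular}, Proc. Amer. Math. Soc. \textbf{16} (1965), 318--322.

\bibitem{BBKV:2018} D.~Barali\'c, P.~V.~M.~Blagojevi\'c, R.~Karasev, A.~Vu\v{c}i\'c, \emph{Orthogonal shadows and index of Grassmann manifolds}, arXiv:1709.10492.

\bibitem{Benenti:2011} S.~Benenti, \emph{Hamiltonian Structures and Generating Families}, Universitext, Springer, New York, 2011.

\bibitem{Colombo:2026} L.~Colombo, M.~de~Le\'on, \emph{Contact Tulczyjew geometry for continuous and discrete dissipative dynamics on skew algebroids}, arXiv:2606.10515.

\bibitem{Esen:2021} O.~Esen, M.~Lainz Valc\'azar, M.~de~Le\'on, J.~C.~Marrero, \emph{Contact dynamics: Legendrian and Lagrangian submanifolds}, Mathematics \textbf{9} (2021), 2704.

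\bibitem{Giroux:1990} E.~Giroux, \emph{Formes g\'en\'eratrices d'immersions lagrangiennes}, C. R. Acad. Sci. Paris S\'er. I Math. (1990).

\bibitem{GG} K.~Grabowska, J.~Grabowski, \emph{Contact geometric mechanics: the Tulczyjew triples}, Adv. Theor. Math. Phys. \textbf{28} (2024), 599--654; arXiv:2209.03154.

\bibitem{Hormander:1971} L.~H\"ormander, \emph{Fourier integral operators. I}, Acta Math. \textbf{127} (1971), 79--183.

\bibitem{Latour:1991} F.~Latour, \emph{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 3--55.

\bibitem{Milnor:1958} J.~Milnor, \emph{Some consequences of a theorem of Bott}, Ann. of Math. \textbf{68} (1958), 444--449.

\bibitem{Milnor:1974} J.~Milnor, J.~Stasheff, \emph{Characteristic Classes}, Princeton University Press, Princeton, 1974.

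\bibitem{Steenrod:1951} N.~Steenrod, \emph{The Topology of Fibre Bundles}, Princeton University Press, Princeton, 1951.

\bibitem{Tulczyjew:1977} W.~M.~Tulczyjew, \emph{The Legendre transformation}, Ann. Inst. H. Poincar\'e, Sect. A \textbf{27} (1977), 101--114.

\bibitem{Tulczyjew:1999} W.~M.~Tulczyjew, P.~Urba\'nski, \emph{A slow and careful Legendre transformation for singular Lagrangians}, Acta Phys. Polon. B \textbf{30} (1999), 2909--2978.

\end{thebibliography}
\end{document}
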